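\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\DeclareMathOperator{\Div}{div}
\newcommand{\vr}{\varrho}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}
\newcommand{\vm}{\mathbf m}
\newcommand{\vq}{\mathbf q}
\newcommand{\vU}{\mathbf U}
\newcommand{\vQ}{\mathbf Q}
\newcommand{\vW}{\mathbf W}
\newcommand{\bS}{\mathbb S}
\newcommand{\mt}{\mathbb T^N}
\newcommand{\R}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\dd}{\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Compressible fluids with transport noise]{A short existence proof for the compressible Navier--Stokes system with transport noise}
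\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Breit, Feireisl, Hofmanov\'a and Zatorska solved the barotropic Navier--Stokes system with transport noise for $\gamma>N/2$ in three settings: smooth noise with solenoidal coefficients, rough noise with constant coefficients, and Stratonovich noise with constant coefficients. We give a self-contained proof of all three theorems. For smooth noise we mollify only the inertia and pass to a single limit, without artificial viscosity or artificial pressure. In the other two settings the solution is an explicit translate of a deterministic one. In particular, the Stratonovich solution is probabilistically strong.
\end{abstract}

\subjclass[2020]{35Q30, 35R60, 60H15, 76N10}
\keywords{Compressible fluids, transport noise, weak solutions, rough paths}
\maketitle

\section{Introduction}

Transport noise represents the unresolved scales of a flow by a random perturbation of the velocity that carries the fluid particles \cite{MR,Holm}. For a viscous barotropic fluid on the torus $\mt=\R^N/\mathbb Z^N$, $N=2,3$, Breit, Feireisl, Hofmanov\'a and Zatorska \cite{BFHZ} studied the system
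\begin{equation}\label{sys}
\boxed{\begin{aligned}
\dd\vr+\Div(\vr\vu)\,\dd t&=\textstyle\sum_{k=1}^K\Div(\vr\vQ_k)\circ\dd W_k,\\
\dd(\vr\vu)+\big[\Div(\vr\vu\otimes\vu)+\nabla p(\vr)-\Div\bS(\nabla\vu)\big]\dd t&=\textstyle\sum_{k=1}^K\Div(\vr\vu\otimes\vQ_k)\circ\dd W_k
\end{aligned}}
\end{equation}
on a time interval $I=(0,T)$. Here $\Div\vQ_k=0$, $p(\vr)=a\vr^\gamma$, and $\bS(\nabla\vu)=\mu(\nabla\vu+\nabla\vu^T)+\eta\Div\vu\,\mathbb I$, with $a,\mu,\eta>0$. We put $\nu=2\mu+\eta$. The following assumptions on $\gamma$ and on the initial density and momentum are in force throughout:
\begin{equation}\label{data}
\gamma>\frac N2,\qquad 0\le\vr_0\in L^\gamma(\mt),\qquad \frac{|\vq_0|^2}{\vr_0}\in L^1(\mt).
\end{equation}
The last condition includes $\vq_0=0$ on $\{\vr_0=0\}$. Existence is proved in \cite{BFHZ} in three cases:
\begin{itemize}
\item[(i)] $\vW=(W_k)$ is $C^1$ and $\vQ_k\in W^{2,\infty}$ (Theorem 2.1 there, Theorem \ref{thm:smooth} here);
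\item[(ii)] the noise is a geometric rough path and the $\vQ_k$ are constant (Theorem 3.5 and Lemma 3.6 there, Theorem \ref{thm:rough} here);
\item[(iii)] $\vW$ is a Wiener process and the $\vQ_k$ are constant (Theorem 4.1 there, Theorem \ref{thm:strat} here).
\end{itemize}
That proof takes three successive limits for (i). For each of (ii) and (iii) it takes a further limit, using unbounded rough drivers and, in (iii), stochastic compactness. The density has to be shown compact at every stage.

The proof given here needs only one compactness argument. For (i) we smooth the inertial terms and leave the pressure, the viscosity and the continuity equation as they are. The effective viscous flux is then a trigonometric polynomial, which makes the approximate system globally solvable. One identity gives both the pressure estimate and the weak continuity of the flux. Strong convergence of the density follows from a direct comparison of entropies, with no need to renormalize the limit density first.

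For (ii) and (iii) no approximation is needed. If $(\tilde\vr,\tilde\vu)$ solves the system without noise, then
\[
(\vr,\vu)(t,x)=(\tilde\vr,\tilde\vu)\Big(t,\,x+\sum_k\vQ_k\big(W_k(t)-W_k(0)\big)\Big)
\]
solves \eqref{sys}. This is checked by Taylor's formula in (ii) and by It\^o's formula in (iii).

No result about the compressible Navier--Stokes system is assumed. Apart from textbook analysis, we use only the commutator lemma of DiPerna and Lions.

\subsection{Energy estimates}\label{ss:energy}
We write $\int$ and $\iint$ for integrals over $\mt$ and $I\times\mt$, and $\av f=\int f$. Further, $\|\cdot\|_s$ is the norm of $L^s(\mt)$, $L^sX=L^s(I;X)$, and $C_w$ denotes weak continuity in time. Set
\[
r=\frac{2\gamma}{\gamma-1},\qquad r'=\frac{2\gamma}{\gamma+1}.
\]
Since $\frac12-\frac1r=\frac1{2\gamma}<\frac1N$, the embeddings $W^{1,2}\subset L^r$ and $L^{r'}\subset W^{-1,2}$ are compact.

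Transport by a solenoidal field leaves the energy
\[
\mathscr E=\int\Big(\frac12\vr|\vu|^2+P(\vr)\Big),\qquad P(\vr)=\frac a{\gamma-1}\vr^\gamma,
\]
unchanged, so one class of functions serves in all three cases. We call $(\vr,\vu)$ a \emph{finite energy pair} if
\[
\vu\in L^2W^{1,2},\qquad 0\le\vr\in C_w(\overline I;L^\gamma)\cap C(\overline I;L^1),\qquad \vr\vu\in C_w(\overline I;L^{r'}),
\]
if $(\vr,\vr\vu)(0)=(\vr_0,\vq_0)$, and if for all $0\le\psi\in C_c^\infty([0,T))$
\begin{equation}\label{energy}
-\int_I\psi'\mathscr E\,\dd t+\iint\psi\,\bS(\nabla\vu):\nabla\vu\le\psi(0)\mathscr E_0,\qquad
\mathscr E_0=\int\Big(\frac{|\vq_0|^2}{2\vr_0}+P(\vr_0)\Big).
\end{equation}

Let $W^{-j,1}$ be the space of sums $\sum_{|\alpha|\le j}\partial^\alpha g_\alpha$ with $g_\alpha\in L^1$, equipped with the quotient norm. The continuity equation, the momentum equation and the renormalized continuity equation all have the form
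\begin{equation}\label{gen}
\dd f=h\,\dd t+\sum_k\vQ_k\cdot\nabla f\circ\dd W_k,
\end{equation}
where, respectively,
\begin{equation}\label{pairs}
\begin{aligned}
f&=\vr,& h&=-\Div(\vr\vu);\\
f&=\vr\vu,& h&=-\Div(\vr\vu\otimes\vu)-\nabla p(\vr)+\Div\bS(\nabla\vu);\\
f&=\theta(\vr),& h&=-\Div(\theta(\vr)\vu)+\big(\theta(\vr)-\vr\theta'(\vr)\big)\Div\vu.
\end{aligned}
\end{equation}
Here $\theta\in C^1([0,\infty))$ is any function whose derivative has compact support. For a finite energy pair, $f\in C_w(\overline I;L^1)$ and $h\in L^1W^{-1,1}$. The three notions of solution differ only in the meaning of the last term in \eqref{gen}.\footnote{Some tested identities displayed in \cite{BFHZ} differ, by signs or by a factor $1/2$, from the equations they express. We use the identities that follow from \eqref{sys}.}

\subsection{Comparison with earlier work}
The test function $\nabla\Delta^{-1}b(\vr)$, the effective viscous flux with its commutator, and the entropy $\vr\log\vr$ come from Lions \cite{Lions}. The truncation of the density and the $L^{\gamma+1}$ bound on its oscillations come from Feireisl \cite{F} and Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}. Without noise, Theorem \ref{thm:smooth} is their existence theorem on the torus.

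Our approximation has several relatives. It is close in spirit to the Stokes-type models in \cite[Chapter 8]{Lions}. An averaged velocity appears in the inertial terms of Karper's numerical scheme \cite{Karper}. Chaudhuri, Mucha and Zatorska \cite{CMZ} also avoid diffusion of the density and bound the density through a regular flux. They use five parameters and need $\gamma\ge9/5$ for $N=3$. The recent preprints \cite{HPZ,LZ,Yu} reach smaller $\gamma$ in the deterministic case, using layered approximations. Oscillations measured from the weak limit of the truncated density, as in Section \ref{ss:strong}, also appear in \cite{LZ,Yu}. To our knowledge, the scheme \eqref{app1}--\eqref{app2} and the shortcut in Section \ref{ss:strong} are new.

Removing a constant noise by a translation is a known device; see Drivas and Holm \cite[Remark 8]{DH} for the Euler equations. It is the simplest case of the flow transformation that Breit, Feireisl, Hofmanov\'a and Mucha \cite{BFHM} use for Brownian noise with $x$-dependent coefficients. That more general problem is solved there by a multi-layer scheme and stochastic compactness, and is not treated here.

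\section{Smooth noise}\label{s:smooth}

Let $\vW\in C^1(\overline I;\R^K)$, let $\vQ_k\in W^{1,2}(\mt;\R^N)$ be solenoidal, and put $\vw=\sum_k\vQ_k\,\partial_tW_k$. This includes case (i). A \emph{weak solution} is a finite energy pair such that, for all $(f,h)$ in \eqref{pairs}, all $\varphi\in C^\infty(\mt)$ and all $t\in\overline I$,
\begin{equation}\label{weak}
(f_t,\varphi)=(f_0,\varphi)+\int_0^t(h,\varphi)\,\dd s-\int_0^t(f,\vw\cdot\nabla\varphi)\,\dd s.
\end{equation}
As $f$ is weakly continuous, this is equivalent to the formulation with space-time test functions.

\begin{Theorem}\label{thm:smooth}
There is a weak solution which satisfies, for every $0<\Theta<\frac2N\gamma-1$,
\begin{equation}\label{pressure}
\iint p(\vr)\vr^\Theta\le c.
\end{equation}
The constant $c$ depends on the noise only through $\|\nabla\vw\|_{L^2L^2}$. In particular, it is independent of the noise if the $\vQ_k$ are constant.
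\end{Theorem}

If $\vr_0=0$, the zero solution will do, so we assume $\av{\vr_0}>0$.

We use the following standard operators. The Fej\'er mean $J_n$ is the Fourier multiplier with symbol $j_n(\xi)=\prod_i(1-|\xi_i|/n)_+$. It is a self-adjoint approximate identity with a nonnegative kernel of mass one, and $j_n$ has Lipschitz constant at most $C/n$. Its range $X_n$, scalar or vector valued, is a finite-dimensional space of trigonometric polynomials on which $J_n$ is invertible. Let $\Pi_n$ be the orthogonal projection onto $X_n$.

Next let $A=\nabla\Delta^{-1}$, taken to be zero on constants, and $R_{ij}=\partial_jA_i$. The $R_{ij}$ are bounded on $L^s$ for $1<s<\infty$, and
\begin{gather}
A:L^{s_1}\to L^{s_2}\ \text{ is bounded if }\ \tfrac1{s_1}-\tfrac1{s_2}<\tfrac1N,\label{sob}\\
\|R_{ij}g\|_\infty\le C(1+\|g\|_\infty)\log(e+\|\nabla g\|_4).\label{log}
\end{gather}
The familiar inequality \eqref{log}, cf.\ \cite{BKM}, follows by splitting the kernel at a small radius and using $W^{1,4}\subset C^{0,1-N/4}$. Repeated indices $i,j$ are summed.

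\subsection{The approximate solutions}
Fix $n$, and drop it from $J_n$, $\Pi_n$ and $X_n$. With
\[
\vv=\vu-J\vw,\qquad \vU=J\vu,\qquad \vm=\vr\vU,
\]
we consider the system
\begin{align}
\partial_t\vr+\Div(\vr\vv)&=0,\label{app1}\\
J\big[\partial_t\vm+\Div(\vm\otimes\vv)\big]+\nabla p(\vr)&=\Div\bS(\nabla\vu).\label{app2}
\end{align}
For $\vr$ bounded away from zero, the map $\mathcal M_\vr\vU=\Pi(\vr\vU)$ is positive definite on $X$. We can therefore prescribe the initial data by
\begin{equation}\label{app0}
\vr(0)=J\vr_0+1/n,\qquad \Pi\vm(0)=J\vq_0.
\end{equation}

\begin{Proposition}\label{prop:app}
Problem \eqref{app1}--\eqref{app0} has a solution on $\overline I$ with $\inf\vr>0$, $\vr\in L^\infty W^{1,4}$, $\partial_t\vr\in L^\infty L^4$, $\vu\in L^\infty W^{2,4}$ and $\vU\in C^1(\overline I;X)$. It satisfies
\begin{equation}\label{appE}
\frac{\dd}{\dd t}\int\Big(\frac12\vr|\vU|^2+P(\vr)\Big)+\int\bS(\nabla\vu):\nabla\vu=0.
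\end{equation}
\end{Proposition}

\begin{proof}
\emph{Local existence.} Apply $1-\Pi$ and $\Pi$ to \eqref{app2}, and note that $\Div\bS(\nabla^2\phi)=\nu\nabla\Delta\phi$. Given \eqref{app1}, equation \eqref{app2} becomes
\begin{align}
\vu&=J^{-1}\vU+\nu^{-1}A(1-\Pi)p(\vr),\label{hi}\\
\partial_t\vU&=\mathcal M_\vr^{-1}\Big\{J^{-1}\Pi\big[\Div\bS(\nabla\vu)-\nabla p(\vr)\big]-\Pi(\vr\,\vv\cdot\nabla\vU)\Big\}=:\mathcal G(t,\vr,\vU).\notag
\end{align}
So we have a transport equation coupled to an ordinary differential equation. Let $\mathcal K$ be the closed set of all $(\bar\vr,\bar\vU)\in C([0,t_*];L^2\times X)$ such that
\begin{equation}\label{ball}
\|\log\bar\vr\|_\infty+\|\nabla\bar\vr\|_4+\|\bar\vU\|_2\le M\quad\text{on }[0,t_*],
\end{equation}
where $M$ exceeds the value of this quantity for the initial data by one. On $\mathcal K$, the field $\bar\vv$ obtained from \eqref{hi} is bounded in $W^{2,4}\subset C^1$, and $\mathcal G$ is bounded. Both $\bar\vv\in W^{1,2}$ and $\mathcal G$ are Lipschitz functions of $(\bar\vr,\bar\vU)\in L^2\times X$.

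Define $\vU=\vU(0)+\int_0^t\mathcal G(s,\bar\vr,\bar\vU)\,\dd s$, and solve $\partial_t\vr+\Div(\vr\bar\vv)=0$ by characteristics. The usual transport estimates
\begin{equation}\label{transport}
\frac{\dd}{\dd t}\|\log\vr\|_\infty\le\|\Div\bar\vv\|_\infty,\qquad
\frac{\dd}{\dd t}\|\nabla\vr\|_4\le C\|\nabla\bar\vv\|_\infty\|\nabla\vr\|_4+C\|\vr\|_\infty\|\nabla\Div\bar\vv\|_4
\end{equation}
show that $(\vr,\vU)\in\mathcal K$ if $t_*$ is small, depending only on $M$, $n$ and $\vw$. For two elements of $\mathcal K$,
\[
\frac{\dd}{\dd t}\|\vr_1-\vr_2\|_2\le C\|\vr_1-\vr_2\|_2+C\|\vr_2\|_{W^{1,4}}\|\bar\vv_1-\bar\vv_2\|_{W^{1,2}}.
\]
Hence $(\bar\vr,\bar\vU)\mapsto(\vr,\vU)$ is a contraction for small $t_*$. Its fixed point is a local solution, which continues as long as the quantity in \eqref{ball} stays bounded.

\emph{Energy.} Test \eqref{app2} with $\vu$. Since $J\vu=\vU$ and $\Div\vv=\Div\vu$, equation \eqref{app1} turns the inertial term into $\frac{\dd}{\dd t}\int\frac12\vr|\vU|^2$ and the pressure term into $\frac{\dd}{\dd t}\int P(\vr)$. This is \eqref{appE}. Recall that
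\[
\int\bS(\nabla\vu):\nabla\vu=\mu\|\nabla\vu\|_2^2+(\mu+\eta)\|\Div\vu\|_2^2 .
\]

\emph{Continuation.} By \eqref{hi}, the effective viscous flux
\[
F=p(\vr)-\nu\Div\vu
\]
takes values in $X$. So $\|F\|_\infty\le C_n\|F\|_1$, and this is integrable in time by \eqref{appE}. Along characteristics,
\[
\nu\,\frac{\dd}{\dd t}\log\vr=F-p(\vr).
\]
As $p\ge0$, this bounds $\vr$ from above. It then bounds $\vr$ from below, and \eqref{appE} bounds $\vU$. Thus $\vv-\nu^{-1}Ap(\vr)$ stays bounded in $X$. By \eqref{log} and \eqref{transport}, the function $y=e+\|\nabla\vr\|_4$ satisfies $y'\le C_n\,y\log y$, so it stays bounded as well.
\end{proof}

\subsection{Total mass and energy estimates}
Denote these solutions by $(\vr_n,\vu_n)$. From now on constants are independent of $n$. The Cauchy--Schwarz inequality gives $|J_n\vq_0|^2\le J_n\vr_0\;J_n(|\vq_0|^2/\vr_0)$. By \eqref{app0},
\[
\int\vr_n(0)|\vU_n(0)|^2=\int J_n\vq_0\cdot\vU_n(0)\le\Big(\int\frac{|\vq_0|^2}{\vr_0}\Big)^{1/2}\Big(\int\vr_n(0)|\vU_n(0)|^2\Big)^{1/2}.
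\]
Also $\vr_n(0)\to\vr_0$ in $L^\gamma$. So the initial energies are at most $\mathscr E_0+o(1)$.

Mass is conserved, so $\av{\vr_n}\ge\av{\vr_0}$. The mean $\av{\vu_n}=\av{\vU_n}$ is therefore controlled by
\[
\av{\vr_0}\,|\av{\vU_n}|\le\|\vm_n\|_1+\|\vr_n\|_\gamma\|\vU_n-\av{\vU_n}\|_r .
\]
Now \eqref{appE}, together with H\"older's and Poincar\'e's inequalities, gives
\begin{equation}\label{bounds}
\|\vr_n\|_{L^\infty L^\gamma}+\|\vm_n\|_{L^\infty L^{r'}}+\|\vu_n\|_{L^2W^{1,2}}+\|\vU_n\|_{L^2W^{1,2}}\le C,
\end{equation}
with $C$ independent of the noise.

\subsection{The pressure estimate}
We omit the index $n$ in this subsection. Let $b$ be piecewise $C^1$ and continuous on $(0,\infty)$. By the chain rule, $B=b(\vr)$ satisfies
\begin{equation}\label{ren}
\partial_tB+\Div(B\vv)=G,\qquad G=\big(b(\vr)-\vr b'(\vr)\big)\Div\vu.
\end{equation}
Let $H=1$ or $H=1-J_L$, and put $\Lambda=J_nH$. Test \eqref{app2} with $HAB$, integrate by parts in time, and take $\partial_tB$ from \eqref{ren}. The result is
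\begin{equation}\label{key}
\iint(F-\av{p(\vr)})\,HB=\Big[\int\vm\cdot\Lambda AB\Big]_0^T-\iint\vm\cdot\Lambda AG+\iint m_i\,[\Lambda R_{ij},v_j]B,
\end{equation}
where $[\Lambda R_{ij},v_j]B=\Lambda R_{ij}(v_jB)-v_j\Lambda R_{ij}B$. The commutator does not change if $\vv$ is replaced by $\vv-\av\vv$.

\begin{Lemma}\label{lem:pressure}
The approximate densities satisfy \eqref{pressure} uniformly in $n$, with $c$ as in Theorem \ref{thm:smooth}.
\end{Lemma}

\begin{proof}
Take $H=1$ and $B=\vr^\Theta$ in \eqref{key}. Put $\kappa=\gamma+\Theta$ and $\mathcal I=\iint\vr^\kappa<\infty$, so that $a\mathcal I=\iint FB+\nu\iint B\Div\vu$. Since $\Theta<\gamma$, the function $B$ is bounded in $L^\infty L^{\gamma/\Theta}$, and
\[
\iint\av{p(\vr)}B+\iint B\,|\Div\vu|\le C\big(1+\mathcal I^{\Theta/\kappa}\big).
\]
It remains to bound the three terms on the right of \eqref{key}.

The first is bounded by \eqref{bounds} and \eqref{sob}, because $\frac\Theta\gamma-\frac1r<\frac2N-\frac12\le\frac1N$.

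For the third, define $\sigma\in(2,\infty)$ and $s_0$ by
\[
\frac12-\frac1\sigma=\frac{1+\Theta}{2\gamma}<\frac1N,\qquad \frac1{s_0}=\frac1\gamma+\frac1\sigma .
\]
Then $W^{1,2}\subset L^\sigma$, so $\vm=\vr\vU$ is bounded in $L^2L^{s_0}$. As $\frac1{s_0}+\frac1\sigma+\frac\Theta\gamma=1$, the third term is at most
\[
C\|\vm\|_{L^2L^{s_0}}\|\vv-\av\vv\|_{L^2L^\sigma}\|B\|_{L^\infty L^{\gamma/\Theta}}\le C\big(1+\|\nabla\vw\|_{L^2L^2}\big).
\]

For the second, let $\frac1s=\frac12-\frac\Theta\kappa$ and $\lambda=\frac{2\Theta}\kappa\in(0,1)$. Interpolation between $L^\infty L^{r'}$ and $L^2L^{s_0}$ bounds $\vm$ in $L^sL^{s_1}$, where
\[
\frac1{s_1}=\frac\lambda{r'}+\frac{1-\lambda}{s_0}=\frac1s+\frac{1+\Theta}{2\gamma}.
\]
By \eqref{sob}, $A\cdot\vm$ is bounded in $L^sL^s$. Since $G=(1-\Theta)B\Div\vu$, the second term is at most
\[
C\|A\cdot\vm\|_{L^sL^s}\|\Div\vu\|_{L^2L^2}\,\mathcal I^{\Theta/\kappa}\le C\,\mathcal I^{\Theta/\kappa}.
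\]
Altogether $\mathcal I\le C(1+\|\nabla\vw\|_{L^2L^2}+\mathcal I^{\Theta/\kappa})$, and $\Theta<\kappa$.
\end{proof}

\subsection{Weak limits and the effective viscous flux}
For $k\in\mathbb N$ we use \eqref{ren} with
\[
B_n=\min\{\vr_n,k\},\qquad G_n=k\,\mathbf 1_{\{\vr_n>k\}}\Div\vu_n .
\]
By \eqref{app1}, \eqref{app2}, \eqref{ren} and \eqref{bounds}, each Fourier coefficient of $\vr_n$, $\vm_n$ and $B_n$ is bounded in $W^{1,2}(I)$ as $n\to\infty$. For $\vm_n$ this uses $j_n(\xi)\to1$. By the Arzel\`a--Ascoli theorem and a diagonal argument, there is a subsequence along which, for all $k$,
\begin{gather*}
\vu_n\rightharpoonup\vu,\qquad \vU_n\rightharpoonup\vu,\qquad \vv_n\rightharpoonup\vv=\vu-\vw\qquad\text{in }L^2W^{1,2},\\
\vr_n\to\vr\ \text{ in }C_w(\overline I;L^\gamma),\qquad \vm_n\to\vm\ \text{ in }C_w(\overline I;L^{r'}),\\
B_n\to z_k\ \text{ in }C_w(\overline I;L^2),\qquad G_n\rightharpoonup g_k\ \text{ in }L^2L^2.
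\end{gather*}
The initial values are $\vr_0$, $\vq_0$ and $\min\{\vr_0,k\}$. Since $L^{r'}\subset W^{-1,2}$ is compact, $\vr_n$, $\vm_n$ and $B_n$ converge strongly in $C(\overline I;W^{-1,2})$. Their products with $\vU_n$ or $\vv_n$ therefore converge when tested against smooth functions on $\overline I\times\mt$. In particular $\vm=\vr\vu$, and
\begin{equation}\label{zk}
\partial_tz_k+\Div(z_k\vv)=g_k,\qquad 0\le z_k\le k.
\end{equation}

\begin{Lemma}\label{lem:flux}
For every $k$ we have $\lim_{n\to\infty}\iint F_n\,(B_n-z_k)=0$.
\end{Lemma}

\begin{proof}
Take $H=1-J_L$ in \eqref{key}, with $n\ge L$. We claim that, for some $\alpha>0$,
\begin{equation}\label{tail}
\Big|\iint F_n\,(1-J_L)B_n\Big|\le C_kL^{-\alpha}.
\end{equation}
Let $\Phi$ be one of $\Lambda AB_n$, $\Lambda AG_n$ and $[\Lambda R_{ij},v_{n,j}]B_n$. Let $D$ be $1$, $\|\nabla\vu_n\|_2$ or $\|\nabla\vv_n\|_2$, respectively. Since $\av{HB_n}=0$ and $\vm_n$ is bounded in $L^\infty L^{r'}$, it suffices to show $\|\Phi\|_r\le C_kL^{-\alpha}D$. Fix $r_1>r$ with $\frac12-\frac1{r_1}<\frac1N$. As $0\le B_n\le k$, Sobolev's inequality and the boundedness of $R_{ij}$ give $\|\Phi\|_{r_1}\le C_kD$. By interpolation, we only need
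\[
\|\Phi\|_1\le C_kL^{-1/3}D.
\]

We have $|1-j_L(\xi)|\le C|\xi|/L$. Hence $\|\Lambda A\|_{L^2\to L^2}\le C/L$, which settles the first two choices of $\Phi$. It also shows that the symbol $j_n(\xi)(1-j_L(\xi))\,\xi_i\xi_j/|\xi|^2$ of $\Lambda R_{ij}$ has Lipschitz constant at most $C/L$. Consequently
\[
\big\|[\Lambda R_{ij},e^{2\pi\mathrm i\xi\cdot x}]\big\|_{L^2\to L^2}\le C|\xi|/L,\qquad\xi\in\mathbb Z^N.
\]
Split $\vv_n=\vv^\flat+\vv^\sharp$, where $\vv^\flat$ contains the frequencies $|\xi|\le L^{1/3}$. Then
\begin{align*}
\|[\Lambda R_{ij},v^\flat_j]B_n\|_2&\le\frac{Ck}L\sum_{|\xi|\le L^{1/3}}|\xi|\,|\widehat{\vv_n}(\xi)|\le CkL^{N/6-1}\|\nabla\vv_n\|_2,\\
\|[\Lambda R_{ij},v^\sharp_j]B_n\|_1&\le Ck\|\vv^\sharp\|_2\le CkL^{-1/3}\|\nabla\vv_n\|_2.
\end{align*}
This proves \eqref{tail}.

Now write $B_n-z_k=(1-J_L)B_n+J_L(B_n-z_k)+(J_L-1)z_k$. The second term tends to zero uniformly as $n\to\infty$. The third tends to zero in every $L^sL^s$, $s<\infty$, as $L\to\infty$. By Lemma \ref{lem:pressure}, $F_n$ is bounded in $L^{\kappa/\gamma}(I\times\mt)$, with $1<\kappa/\gamma<2$. Let $n\to\infty$ and then $L\to\infty$.
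\end{proof}

\subsection{Strong convergence of the density}\label{ss:strong}
We recall the renormalization property of DiPerna and Lions. Suppose that $z\in C_w(\overline I;L^2)$ takes values in $[0,k]$ and solves $\partial_tz+\Div(z\vv)=g$, with $\vv\in L^2W^{1,2}$ and $g\in L^2L^2$. Then for every $\beta\in C^1([0,k])$ and $t\in\overline I$,
\begin{equation}\label{DL}
\Big[\int\beta(z)\Big]_0^t=\int_0^t\!\!\int\big(\beta'(z)g-\chi(z)\Div\vv\big),\qquad\chi(s)=s\beta'(s)-\beta(s).
\end{equation}
Indeed, by \cite[Lemma II.1]{DL} the spatial mollifications of $z$ solve the same equation up to an error that tends to zero in $L^1L^1$, and the chain rule applies to them.

\begin{Lemma}\label{lem:strong}
We have $\vr_n\to\vr$ in $L^1(I\times\mt)$, and $\vr\in C(\overline I;L^1)$.
\end{Lemma}

\begin{proof}
Put $d_k=\limsup_n\|B_n-z_k\|_{L^{\gamma+1}(I\times\mt)}<\infty$. We show that $d_k\to0$ by estimating
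\[
\mathcal O_k=\limsup_{n\to\infty}\iint(B_n-z_k)\Div\vu_n
\]
from both sides.

\emph{Lower bound.} For $x,y\ge0$ we have $|x^\gamma-y^\gamma|\ge|x-y|^\gamma$. Since $z_k\le k$, it follows that
\[
\big(p(\vr_n)-p(z_k)\big)(B_n-z_k)\ge\big(p(B_n)-p(z_k)\big)(B_n-z_k)\ge a|B_n-z_k|^{\gamma+1}.
\]
Moreover $\iint p(z_k)(B_n-z_k)\to0$. So Lemma \ref{lem:flux} gives $\nu\,\mathcal O_k\ge a\,d_k^{\gamma+1}$.

\emph{Upper bound.} Take the convex function $\beta(s)=(s+\frac1k)\log(s+\frac1k)$. Then $\chi(s)=s-\frac1k\log(s+\frac1k)$. For $0\le s\le k$,
\begin{equation}\label{beta}
|\chi(s)-s|\le\frac{\log(1+k)}k,\qquad 0\le\beta'(k)-\beta'(s)\le\frac{k-s}k\log(1+k^2).
\end{equation}
The last inequality holds because $\beta'(k)-\beta'(s)$ is convex in $s$, with equality at both endpoints.

Apply \eqref{DL} with $t=T$ to \eqref{ren} and to \eqref{zk}, and subtract. The initial terms cancel in the limit, and convexity gives $\liminf_n\int\beta(B_n(T))\ge\int\beta(z_k(T))$. Note also that $\beta'(B_n)G_n=\beta'(k)G_n$. Using the weak convergence of $G_n$ and $\Div\vu_n$, we obtain
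\[
\limsup_{n\to\infty}\iint\big(\chi(B_n)-\chi(z_k)\big)\Div\vu_n\le\lim_{n\to\infty}\iint\big(\beta'(k)-\beta'(z_k)\big)G_n .
\]
On the set $\{\vr_n>k\}$ we have $k-z_k=B_n-z_k$, and this set has measure at most $C/k$. So \eqref{beta} and H\"older's inequality give
\begin{align*}
\mathcal O_k&\le C\,\frac{\log(1+k)}k+\log(1+k^2)\limsup_{n\to\infty}\iint_{\{\vr_n>k\}}|B_n-z_k|\,|\Div\vu_n|\\
&\le C\,\frac{\log(1+k)}k+C\log(1+k^2)\,k^{\frac1{\gamma+1}-\frac12}\,d_k .
\end{align*}

\emph{Conclusion.} As $\gamma>1$, the two bounds yield $d_k^{\gamma+1}\le\varepsilon_k(1+d_k)$ with $\varepsilon_k\to0$. Hence $d_k\to0$. By \eqref{bounds} and weak convergence,
\[
\sup_t\|\vr_n-B_n\|_1+\sup_t\|\vr-z_k\|_1\le Ck^{1-\gamma}.
\]
Therefore $\limsup_n\|\vr_n-\vr\|_{L^1L^1}\le C(d_k+k^{1-\gamma})$ for every $k$, which is the first claim.

Finally, \eqref{DL} with $\beta(s)=s^2$ shows that $t\mapsto\|z_k(t)\|_2$ is continuous, so $z_k\in C(\overline I;L^2)$. Its uniform limit $\vr$ belongs to $C(\overline I;L^1)$.
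\end{proof}

\subsection{Proof of Theorem \ref{thm:smooth}}
By Lemmas \ref{lem:pressure} and \ref{lem:strong}, $p(\vr_n)\to p(\vr)$ in $L^1L^1$, and \eqref{pressure} follows from Fatou's lemma. The products $\vr_n\vv_n$ and $\vm_n\otimes\vv_n$ converge to $\vr\vv$ and $\vr\vu\otimes\vv$, and are bounded in $L^1L^1$. Also $J_n\varphi\to\varphi$ in $C^1$ for smooth $\varphi$. So we can pass to the limit in the weak forms of \eqref{app1} and \eqref{app2}.

We can also pass to the limit in \eqref{ren} with $b=\theta$. Indeed, $\theta$ and $\theta-s\theta'$ are bounded and continuous, so their compositions with $\vr_n$ converge strongly in $L^2L^2$. This gives \eqref{weak} for all pairs \eqref{pairs}.

Finally, multiply \eqref{appE} by $\psi\ge0$ and integrate in time. The terms containing $\psi'\,\vm_n\cdot\vU_n$ and $\psi'P(\vr_n)$ converge, the dissipation is weakly lower semicontinuous, and the initial energy is at most $\mathscr E_0+o(1)$. This proves \eqref{energy}. \qed

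\section{Rough noise}

From now on $\vQ_1,\dots,\vQ_K\in\R^N$ are constant. We need Theorem \ref{thm:smooth} only for $\vw=0$. Fix one such solution $(\tilde\vr,\tilde\vu)$. Its pairs \eqref{pairs} satisfy
\begin{equation}\label{det}
\tilde f_t=\tilde f_s+\int_s^t\tilde h_\tau\,\dd\tau,\qquad 0\le s\le t\le T.
\end{equation}
Let $\cT_yg=g(\cdot+y)$. For a continuous path $Y:\overline I\to\R^N$ with $Y_0=0$, define
\begin{equation}\label{shift}
(\vr,\vu)(t)=\cT_{Y_t}(\tilde\vr,\tilde\vu)(t).
\end{equation}
Translations commute with derivatives and with pointwise operations. They preserve spatial integrals and act continuously on the spaces involved. So \eqref{shift} is a finite energy pair, it satisfies \eqref{pressure} with the same constant, and
\begin{equation}\label{shiftf}
f_t=\cT_{Y_t}\tilde f_t,\qquad h_t=\cT_{Y_t}\tilde h_t .
\end{equation}

\subsection{Rough paths}
Let $q\in[2,3)$. A geometric $q$-rough path $\mathbf Z=(Z,\mathbb Z)$ is a limit, in $q$-variation and $q/2$-variation respectively, of pairs
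\[
Z^n_{st}=z^n_t-z^n_s,\qquad \mathbb Z^n_{st}=\int_s^tZ^n_{s\tau}\otimes\dd z^n_\tau,
\]
with smooth paths $z^n:\overline I\to\R^K$. We use only the following properties, which pass to the limit from smooth paths. The map $t\mapsto Z_{0t}$ is continuous and of finite $q$-variation, and
\begin{equation}\label{geo}
Z_{st}=Z_{0t}-Z_{0s},\qquad \mathbb Z^{kl}_{st}+\mathbb Z^{lk}_{st}=Z^k_{st}Z^l_{st}.
\end{equation}

\subsection{Navier--Stokes equations driven by rough paths}
Following \cite{BFHZ}, a finite energy pair \emph{solves the system driven by $\mathbf Z$} if, for each $(f,h)$ in \eqref{pairs}, the remainder
\[
f^\natural_{st}=f_t-f_s-\int_s^th_\tau\,\dd\tau-\sum_kZ^k_{st}\,\vQ_k\cdot\nabla f_s-\sum_{k,l}\mathbb Z^{kl}_{st}\,(\vQ_k\cdot\nabla)(\vQ_l\cdot\nabla)f_s
\]
has finite variation of some order less than one in $W^{-3,1}$. This definition includes the renormalized continuity equation.

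\begin{Theorem}\label{thm:rough}
Let $\mathbf Z$ be a geometric $q$-rough path with $q\in[2,3)$. Then \eqref{shift}, with $Y_t=\sum_k\vQ_kZ^k_{0t}$, solves the system driven by $\mathbf Z$. All remainders have finite $q/3$-variation in $W^{-3,1}$.
\end{Theorem}

\begin{proof}
Write $Y_{st}=Y_t-Y_s$. The operators $\vQ_k\cdot\nabla$ commute. So by \eqref{geo} the two sums in $f^\natural_{st}$ equal $Y_{st}\cdot\nabla f_s$ and $\frac12(Y_{st}\cdot\nabla)^2f_s$. Applying $\cT_{Y_t}$ to \eqref{det} and using \eqref{shiftf}, we find
\[
f^\natural_{st}=\Big(\cT_{Y_{st}}-1-Y_{st}\cdot\nabla-\tfrac12(Y_{st}\cdot\nabla)^2\Big)f_s+\int_s^t\big(\cT_{Y_{\tau t}}-1\big)h_\tau\,\dd\tau .
\]
Taylor's formula with integral remainder gives
\[
\|f^\natural_{st}\|_{W^{-3,1}}\le C|Y_{st}|^3\|f_s\|_1+C\int_s^t|Y_{\tau t}|\,\|h_\tau\|_{W^{-1,1}}\,\dd\tau .
\]
The function $\omega(s,t)=\|Z\|^q_{q\text{-var};[s,t]}+\int_s^t\|h_\tau\|_{W^{-1,1}}\,\dd\tau$ is bounded and superadditive. Since $q\ge2$,
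\[
\|f^\natural_{st}\|_{W^{-3,1}}\le C\big(\omega(s,t)^{3/q}+\omega(s,t)^{1+1/q}\big)\le C\,\omega(s,t)^{3/q}.
\]
Hence $\sum_i\|f^\natural_{t_it_{i+1}}\|_{W^{-3,1}}^{q/3}\le C\omega(0,T)$ for every partition $(t_i)$ of $\overline I$.
\end{proof}

\section{Stratonovich noise}

\subsection{Stratonovich integration}
Let $\vW$ be a standard $K$-dimensional Wiener process on a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$. In It\^o form, equation \eqref{gen} says that for all $\varphi\in C^\infty(\mt)$, almost surely and for all $t\in\overline I$,
\begin{equation}\label{ito}
\begin{aligned}
(f_t,\varphi)=(f_0,\varphi)+\int_0^t(h,\varphi)\,\dd s&-\sum_k\int_0^t(f,\vQ_k\cdot\nabla\varphi)\,\dd W_k\\
&+\frac12\sum_k\int_0^t\big(f,(\vQ_k\cdot\nabla)^2\varphi\big)\,\dd s.
\end{aligned}
\end{equation}
A \emph{weak martingale solution} consists of such a space, such a process $\vW$, and an adapted $(\vr,\vu)$. It is required that $(\vr,\vu)$ is almost surely a finite energy pair and that \eqref{ito} holds for all $(f,h)$ in \eqref{pairs}. In \cite{BFHZ} the velocity is adapted as a random distribution. Below it is progressively measurable in $W^{1,2}$, which is stronger.

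\subsection{Existence and Wong--Zakai convergence}

\begin{Theorem}\label{thm:strat}
On any filtered probability space with a Wiener process $\vW$, the pair \eqref{shift} with $Y=\sum_k\vQ_kW_k$ is a weak martingale solution. It is adapted to the filtration generated by $\vW$.

Let $\vW^n$ be any processes with $C^1$ paths that converge to $\vW$ uniformly on $\overline I$, almost surely. Then there are weak solutions $(\vr^n,\vu^n)$ driven by $\vW^n$, in the sense of Section \ref{s:smooth}, such that almost surely
\[
\vr^n\to\vr\ \text{ in }C(\overline I;L^1),\qquad \vu^n\to\vu\ \text{ in }L^2W^{1,2},\qquad \vr^n\vu^n\to\vr\vu\ \text{ in }C_w(\overline I;L^{r'}).
\]
\end{Theorem}

\begin{proof}
The pair $(\tilde\vr,\tilde\vu)$ is deterministic. So $(\vr,\vr\vu,\vu)(t)$ is a Borel function of $(t,\vW(t))$, and hence is progressively measurable for the filtration of $\vW$. By \eqref{shiftf}, the Fourier coefficients of $f$ are
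\begin{equation}\label{mode}
\widehat{f_t}(\xi)=e^{2\pi\mathrm i\xi\cdot Y_t}\,\widehat{\tilde f_t}(\xi),\qquad\xi\in\mathbb Z^N.
\end{equation}
By \eqref{det}, the second factor is deterministic and absolutely continuous. It\^o's product rule gives
\[
\dd\widehat f=\widehat h\,\dd t+\sum_k(2\pi\mathrm i\xi\cdot\vQ_k)\widehat f\,\dd W_k+\frac12\sum_k(2\pi\mathrm i\xi\cdot\vQ_k)^2\widehat f\,\dd t .
\]
This is \eqref{ito} for trigonometric polynomials $\varphi$. These are dense in $C^2(\mt)$, and the norms of $f$ in $L^\infty L^1$ and of $h$ in $L^1W^{-1,1}$ are finite and deterministic. So \eqref{ito} holds for all smooth $\varphi$.

Define $(\vr^n,\vu^n)$ by \eqref{shift} with $Y^n_t=\sum_k\vQ_k(W^n_k(t)-W^n_k(0))$. The ordinary product rule applied to \eqref{mode} shows in the same way that this pair satisfies \eqref{weak} with the noise $\vW^n$. Almost surely $Y^n\to Y$ uniformly. The three convergences now follow from the continuity of translations. For the density we use that $\tilde\vr(\overline I)$ is compact in $L^1$, for the velocity we use dominated convergence in time, and for the momentum we let the translation act on the test function.
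\end{proof}

\end{document}
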